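# Békollé–Bonami weights: removing the $B_\infty$ hypothesis, and the asymptotically sharp reverse Hölder range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mudarra and Perfekt characterized four classes of weights on the disc, each by a base condition together with a side condition. We strengthen all four theorems. Their logarithmic side condition alone characterizes $B_{\log}$. In their characterization of $\bigcup_q B_q$, the hypothesis $B_\infty$ can be weakened to doubling, and we find the sharp range of $q$. For weights with Fujii–Wilson constant $L$, we enlarge their reverse Hölder range $p'>4L$ to $p'\ge L+3/5$; the result is false for $p'\le L$. We also characterize each individual class $RH_p$ and $B_q$, and show that the only obstruction to self-improvement is local.

## 1. Introduction

### Notation

Write $z=(1-y)e^{2\pi i x}$, so that area measure on $\mathbb D$ is $2\pi(1-y)\,dx\,dy$. For an arc $I$ of normalized length $|I|\le1$, the Carleson box and its top are
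$$Q_I=I\times(0,|I|),\qquad T_I=I\times[|I|/2,|I|).$$
Let $\mathcal D_k(I)$ be the $2^k$ arcs obtained by bisecting $I$ $k$ times. Put $\mathcal D(I)=\bigcup_{k\ge0}\mathcal D_k(I)$ and $S_k=S_k(I)=\bigcup_{J\in\mathcal D_k(I)}Q_J$.

A weight is an a.e. positive $w\in L^1(\mathbb D)$. We write $\langle g\rangle_E$ for averages, $a_I=\langle w\rangle_{Q_I}$, and $p'=p/(p-1)$. Throughout, $Q=Q_I$. The operator $M$ is the maximal operator over all boxes. For $z\in Q$, the numbers $M_Qw(z)$ and $m_Qw(z)$ are the maximum and minimum of $a_J$ over those $J\in\mathcal D(I)$ with $z\in Q_J$.

All conditions below are required uniformly in $I$.

- $FW$: $\int_QM(w\chi_Q)\le L\,w(Q)$. The least such $L$ is $[w]_{FW}$.
- $B_\infty$: there are $\alpha,\beta\in(0,1)$ such that $E\subset Q$ and $|E|\le\alpha|Q|$ imply $w(E)\le\beta w(Q)$.
- $(H_s)$, for $s\notin[0,1]$: $\langle w^s\rangle_Q\le Ca_I^s$. This is $RH_p$ when $s=p>1$, and $B_q$ when $s=-1/(q-1)$.
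- $B_{\log}$: $a_I\le C\exp\langle\log w\rangle_Q$.
- Doubling: $D(w):=\sup\{a_I/a_J: J\in\mathcal D_1(I)\}<\infty$.

### Known results

For general weights these classes differ [DMO, G]. Aleman, Pott and Reguera [APR] showed that $FW$, $B_\infty$, $\bigcup RH_p$, $\bigcup B_q$ and $B_{\log}$ coincide for weights of bounded hyperbolic oscillation, that is, weights uniformly comparable to a constant on each top. Goksan [G] treated monotone radial weights.

The best results I know of for arbitrary weights are due to Mudarra and Perfekt [MP]. They use the following side conditions.

- $(Mdw)$: $w(\{z\in Q:w\ge A\,M_Qw\})\le b\,w(Q)$ for some $A>1$ and $0<b<1$.
- $(M_p)$: $\int_Qw^p\le C\int_Q(M_Qw)^p$.
- $(m_q)$: $\int_Qw^{-1/(q-1)}\le C\int_Q(m_Qw)^{-1/(q-1)}$.
- $(m\log)$: $\log w\in L^1(\mathbb D)$ and $\int_Q\log m_Qw\le\int_Q\log(Cw)$.

Their condition $(ML^p)$ is $(M_p)$, uniformly for $p>1$ near $1$. Their condition $(mL^p)$ is $(m_q)$ with finite left side, uniformly for large $q$. Theorems 1.1–1.4 of [MP] state that
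$$B_\infty\iff FW+(Mdw),\qquad \textstyle\bigcup_pRH_p\iff FW+(ML^p),$$
$$\textstyle\bigcup_qB_q\iff B_\infty+(mL^p),\qquad B_{\log}\iff B_\infty+(m\log).$$
The first two rest on the estimate $\langle(M_Qw)^p\rangle_Q\le Ca_I^p$ for $p'>4[w]_{FW}$, adapted from [HPR]. In that range, $(M_p)$ for the single exponent $p$ implies $RH_p$ [MP, Lemma 3.6, Remark 4.6].

For comparison, Parissis and Rela [PR] studied classical $A_\infty$ weights with Fujii–Wilson constant $L$. They obtained the range $p'>4L-3$ in the plane and the sharp range $p'>L$ on the line.

### New results

**Theorem 1.** Let $w$ be a weight.

(a) $w\in B_{\log}$ if and only if $w$ satisfies $(m\log)$.

(b) $w\in\bigcup_qB_q$ if and only if $w$ is doubling and satisfies $(mL^p)$. Doubling can be neither omitted nor replaced by $FW$.

(c) If $D>1$, $D(w)\le D$ and $q>1+\log_2D$, then $w\in B_q$ if and only if $(m_q)$ holds. For every $D>1$ this equivalence fails in general when $1<q\le1+\log_2D$.

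Every $B_\infty$ weight is doubling [MP, Lemma 3.5], but not conversely (Example C).

**Theorem 2.** Let $[w]_{FW}\le L$, and let $1<p<\infty$ satisfy
$$p'\ge\min\{L+\tfrac35,\ 1+\tfrac53(L-1)\}.\tag{1}$$
Then
$$\langle M(w\chi_Q)^p\rangle_Q\le C(L,p)\,a_I^p.\tag{2}$$
Consequently:

(a) $w\in RH_p$ if and only if $(M_p)$ holds.

(b) $(Mdw)$ implies $w(E)\le\big(b+C(L,p)A(|E|/|Q|)^{1/p'}\big)w(Q)$ for all measurable $E\subset Q$.

For every $L>1$, both (2) and (a) fail in general when $p'\le L$.

Thus the critical exponent is $1+1/L+O(L^{-2})$ as $L\to\infty$, whereas the previous lower bound was $1+1/(4L-1)$. I do not know whether (2) holds for every $p'>L$.

The last theorem uses side conditions on tops only:
$$(T_s):\ \langle w^s\rangle_{T_I}\le Ca_I^s\quad(s\notin[0,1]),\qquad (T_0):\ a_I\le C\exp\langle\log w\rangle_{T_I}.$$
We say that $w$ is *$B_q$ on tops*, or *$B_{\log}$ on tops*, if the defining inequality holds with $T_I$ replacing $Q_I$ on both sides. For $s\in\mathbb R$ put
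$$Z_k(s)=\sup_I\sum_{J\in\mathcal D_k(I)}\frac{|Q_J|}{|Q_I|}\Big(\frac{a_J}{a_I}\Big)^s.$$
Condition $(R_s)$ means that $Z_N(s)<1$ for some $N$. In particular, $(R_1)$ says that $w(S_N)\le\beta w(Q)$ for some $N$ and some $\beta<1$.

**Theorem 3.** Let $w$ be a weight and $s\notin[0,1]$.

(a) $(H_s)\iff(T_s)+(R_s)$. Also, $FW\iff(R_1)$.

(b) If $(H_s)$ holds, then $(H_t)\iff(T_t)$ for all $t$ sufficiently close to $s$.

(c) $w\in\bigcup_pRH_p$ if and only if $FW$ holds and $(T_p)$ holds for some $p>1$.

(d) $B_{\log}\iff(T_0)\iff FW+(B_{\log}\text{ on tops})$.

(e) $w\in\bigcup_qB_q\iff(T_t)$ for some $t<0\iff FW+(B_q\text{ on tops for some }q)$.

(f) $w\in B_\infty$ if and only if $FW$ holds and there are $b<1$ and positive numbers $A_k$, of arbitrary growth, such that for all $I$
$$\sum_{k\ge0}w(\{z\in S_k\setminus S_{k+1}:w\ge A_ka_I\})\le b\,w(Q).$$

By (4) below, $(Mdw)$ implies the condition in (f) with $A_k=4^kA$. Part (b) characterizes the $RH_p$ and $B_q$ weights that self-improve. The conditions paired with $FW$ in (c)–(f) all hold under bounded hyperbolic oscillation, so the equivalences of [APR] quoted above are a special case.

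## 2. Basic estimates

We ignore null sets. The tops $T_J$, $J\in\mathcal D(I)$, partition $Q_I$. From $|Q_I|=\pi|I|^2(2-|I|)$ we get
$$|Q_I|\le4|T_I|,\qquad |S_k|\le2^{1-k}|Q_I|,\qquad \sum_kk\,|S_k\setminus S_{k+1}|\le2|Q_I|.\tag{3}$$
For $J\in\mathcal D_k(I)$ we have $|Q_I|\le4^k|Q_J|$, and hence $a_J\le4^ka_I$. Applying this also to the intermediate arcs gives
$$a_J\le M_Qw\le4^ka_I,\qquad 4^{-k}a_J\le m_Qw\le a_J\qquad\text{on }T_J.\tag{4}$$
Also, $m_Qw\le a_I\le M_Qw$ on $Q$.

The definitions and Hölder's inequality give, for $\eta>0$ and $0<\theta<1$,
$$Z_{j+k}(s)\le Z_j(s)Z_k(s),\qquad Z_k((1-\theta)s+\theta t)\le Z_k(s)^{1-\theta}Z_k(t)^\theta,\tag{5}$$
$$Z_k(0)\le2^{1-k},\qquad Z_k(s+\eta)\le4^{k\eta}Z_k(s),\qquad Z_k(s-\eta)\le D(w)^{k\eta}Z_k(s).\tag{6}$$
Put $\Sigma_s(I)=\sum_{J\in\mathcal D(I)}|Q_J|a_J^s$.

**Lemma 4.**

(i) $(R_s)$ holds if and only if $\Sigma_s(I)\le C|Q_I|a_I^s$ for all $I$. In that case $Z_k(s)\le C(1-1/C)^k$. If $s<0$, then $(R_s)$ implies doubling.

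(ii) For $s\ge1$,
$$\tfrac14\Sigma_s(I)\le\int_Q(M_Qw)^s\le\int_QM(w\chi_Q)^s\le3\cdot8^s\,\Sigma_s(I).$$

In particular, $FW\iff(R_1)$.

The implication $FW\Rightarrow(R_1)$ is in [APR, §2], and a discretization of $M$ is used in [DMO, §6].

*Proof.* (i) Suppose $Z_N(s)<1$. If $s<0$, each term of the sum gives $a_K\ge ca_I$ for $K\in\mathcal D_N(I)$. A half $J$ of $I$ contains such a $K$, and $a_J\ge4^{1-N}a_K$. So $w$ is doubling. For either sign of $s$, (6) now gives $Z_1(s)<\infty$, and (5) gives $\sum_kZ_k(s)<\infty$. This is the bound on $\Sigma_s$.

Conversely, assume that bound and put $\sigma_k=\sum_{J\in\mathcal D_k(I)}\Sigma_s(J)$. Then $\sigma_k\le C(\sigma_k-\sigma_{k+1})$. Hence $\sigma_k\le(1-1/C)^kC|Q_I|a_I^s$, which gives the bound on $Z_k(s)$.

(ii) The first inequality follows from (3) and (4), and the second is trivial. For the third, let $z\in Q\cap Q_K$ for an arc $K$.

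If $|K|>|I|$, then $\langle w\chi_Q\rangle_{Q_K}\le a_I$. Otherwise choose $k$ with $2^{-k-1}|I|<|K|\le2^{-k}|I|$. At most two arcs of $\mathcal D_k(I)$ meet $K$ in positive length. So $\langle w\chi_Q\rangle_{Q_K}\le8a_J$ for some $J\in\mathcal D_k(I)$ meeting $K$. The point $z$ lies in $Q_J^*=3J\times(0,|J|)$, which has area at most $3|Q_J|$.

Thus $M(w\chi_Q)^s\le8^s\sum_{J\in\mathcal D(I)}a_J^s\chi_{Q_J^*}$ on $Q$, and we integrate. ∎

## 3. Proof of Theorem 1

The negative statements in Theorems 1 and 2 are proved in Section 6.

**Lemma 5.** If $w$ is $B_{\log}$ on tops, then $\langle w\rangle_{T_J}\approx\langle w\rangle_{T_I}$ uniformly in $I$ and $J\in\mathcal D_1(I)$.

*Proof.* Let $C$ be the constant in the hypothesis, let $T$ be a top, and put $g=w/\langle w\rangle_T$. Then $\langle\log^+g\rangle_T\le1$ and $\langle\log g\rangle_T\ge-\log C$. So $\langle\log^-g\rangle_T\le\log(eC)$. If $E\subset T$ and $|E|\ge|T|/16$, Jensen's inequality gives
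$$(eC)^{-16}\le\langle g\rangle_E\le16.\tag{7}$$

Let $\ell=|I|$, and choose an arc $K$ with $J\subset K\subset I$ and $|K|=3\ell/4$. The sets
$$T_I\cap T_K=K\times[\ell/2,3\ell/4),\qquad T_K\cap T_J=J\times[3\ell/8,\ell/2)$$
have area at least $\pi\ell^2/16$. Each of the three tops has area at most $\pi\ell^2$. So (7) gives $\langle w\rangle_{T_I}\approx\langle w\rangle_{T_K}\approx\langle w\rangle_{T_J}$. ∎

**Lemma 6.** If $(T_0)$ holds, then $a_I\approx\langle w\rangle_{T_I}$. Moreover, $w$ is $B_{\log}$ on tops, is doubling, and satisfies $FW$ and $B_{\log}$.

*Proof.* The chain
$$a_I\le C\exp\langle\log w\rangle_{T_I}\le C\langle w\rangle_{T_I}\le4Ca_I$$
gives the first two assertions. Lemma 5 then gives doubling. Also $w(T_I)\ge w(Q_I)/(4C)$, so $Z_1(1)<1$ and $FW$ holds.

Let $D=\max\{1,D(w)\}$. For $J\in\mathcal D_k(I)$,
$$\langle\log w\rangle_{T_J}\ge\log(a_J/C)\ge\log(a_I/C)-k\log D.$$
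Multiply by $|T_J|$ and sum, which is legitimate because $\log^+w\in L^1$. By (3), $\langle\log w\rangle_Q\ge\log(a_I/C)-2\log D$. ∎

**Proof of (a).** Since $m_Qw\le a_I$, the condition $B_{\log}$ implies $(m\log)$.

Conversely, assume $(m\log)$ with constant $C\ge1$. By Jensen's inequality and (3), the numbers
$$d_J=\log(4a_J)-\langle\log w\rangle_{T_J}$$
are nonnegative. By (4), for $J\in\mathcal D_k(I)$,
$$\int_{T_J}\log m_Qw\ \ge\ \int_{T_J}\log w+|T_J|\,d_J-(k+1)|T_J|\log4.$$
Sum over $J\in\mathcal D(I)$, discard every $d_J$ except $d_I$, and use (3). This gives
$$|T_I|\,d_I\le\int_Q\log\frac{m_Qw}{w}+3|Q|\log4\le|Q|\log(64C).$$
So $d_I\le4\log(64C)$ for all $I$, which is $(T_0)$. By Lemma 6, $w\in B_{\log}$. We have shown that
$$B_{\log}\iff(m\log)\iff(T_0).\tag{8}$$

**Proof of (c).** Put $\varepsilon=1/(q-1)$, so that $D^\varepsilon<2$. On $S_k\setminus S_{k+1}$ we have $D^{-k}a_I\le m_Qw\le a_I$. Therefore
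$$a_I^{-\varepsilon}\le\langle(m_Qw)^{-\varepsilon}\rangle_Q\le2a_I^{-\varepsilon}\sum_{k\ge0}(D^\varepsilon/2)^k.$$
So $(m_q)$ is equivalent to $B_q$.

**Proof of (b).** Sufficiency follows from (c). Conversely, suppose $(H_{-\varepsilon_0})$ holds with constant $C\ge1$. By Jensen's inequality $w\in B_{\log}$, so $w$ is doubling by (8) and Lemma 6. For $0<\varepsilon\le\varepsilon_0$, Jensen's inequality also gives
$$\langle w^{-\varepsilon}\rangle_Q\le Ca_I^{-\varepsilon}\le C\langle(m_Qw)^{-\varepsilon}\rangle_Q.$$
This is $(mL^p)$. ∎

## 4. Proof of Theorem 2

The factor $4$ in [MP] comes from dyadic stopping times. To avoid it, we encode the sum defining $Z_k(r)$ as a measure on the boundary and compare that measure with $w$ over all subarcs. We need a reverse weak-type inequality with leading constant $1$, in the spirit of Riesz's rising sun lemma.

For $r>1$ and $0\le\delta<1$, put
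$$\kappa_\delta(r)=\int_\delta^1\min\{1,t+t^2\}^{-1/r}\,dt.$$
Intervals in this section are closed.

**Lemma 7.** Let $\sigma$ be a measure on an interval $I\subset\mathbb R$ whose density lies between two positive constants. For $(x,y)\in I\times(0,|I|)$, let
$$F(x,y)=\sup\{\sigma(J)/|J|^2:\ x\in J\subset I,\ |J|>y\}.$$
Then
$$\int_{\delta|I|}^{|I|}\int_IF^{1/r}\,dx\,dy\ \ge\ \kappa_\delta(r)\,|I|^2\Big(\frac{\sigma(I)}{|I|^2}\Big)^{1/r}.$$

*Proof.* By scaling, assume $I=[0,1]$ and $\sigma(I)=1$. Then $F\ge1$.

Fix $\lambda>1$. Call an interval $J\subset I$ *heavy* if $\sigma(J)\ge\lambda|J|^2$. All sufficiently short intervals are heavy, and $I$ is not. Let $h(x)$ be the largest length of a heavy interval containing $x$; this function is upper semicontinuous. Put $H=\int_0^1h$. The set $\{F\ge\lambda\}$ has $dx\,dy$-measure at least $H$. We claim that
$$1/\lambda\le H+H^2.\tag{9}$$

Choose $x_0\in(0,1)$ with $h(x_0)\le H$. Put $u_0=0$. As long as $u_i<x_0$, let $[u_i,u_{i+1}]$ be the longest heavy interval with left endpoint $u_i$. After finitely many steps, $u_n<x_0\le u_{n+1}$. The symmetric construction from the right gives $1=v_0>\dots>v_m>x_0\ge v_{m+1}$.

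By maximality and continuity, a selected interval $J$ that does not reach the opposite endpoint of $I$ satisfies
$$\sigma(J)/\lambda=|J|^2\le\int_Jh.\tag{10}$$
This applies to the intervals tiling $[0,u_n]$ and $[v_m,1]$. So it remains to show, for $G=[u_n,v_m]$, that
$$\sigma(G)/\lambda\le\int_Gh+H^2.$$

*Case 1: $G$ lies in a heavy interval.* Since $I$ is not heavy, we can enlarge that interval continuously to an interval $J$ with $\sigma(J)=\lambda|J|^2$. As $x_0\in J$, we get $\sigma(G)/\lambda\le|J|^2\le H^2$.

*Case 2: $G$ lies in no heavy interval.* Then $u_{n+1}<v_m$ and $v_{m+1}>u_n$. Hence $J'=[u_n,u_{n+1}]$ and $J''=[v_{m+1},v_m]$ lie in $G$ and satisfy (10). Both contain $x_0$, so they cover $G$, and
$$\sigma(G)/\lambda\le|J'|^2+|J''|^2\le\int_Gh+H^2.$$

This proves (9). If $t>0$ and $t+t^2<1$, taking $\lambda=1/(t+t^2)$ in (9) gives $H\ge t$. So the decreasing rearrangement of $F$ satisfies $F^*(t)\ge1/\min\{1,t+t^2\}$ a.e. on $(0,1)$. The integral of $F^{1/r}$ over any set of measure $1-\delta$ is at least $\int_\delta^1(F^*)^{1/r}$, and the lemma follows. ∎

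**Proposition 8.** If $r>1$ and $[w]_{FW}\le L<\kappa_0(r)$, then $\sup_kZ_k(r)\le C(L,r)$.

*Proof.* Choose $\delta\in(0,1)$ so small that
$$\rho:=\frac{(1-\delta)\,\kappa_\delta(r)}{(1+2\delta)^2L}>1.$$
Put $f(J)=w(Q_J)/|J|^2$, so that $\pi a_J\le f(J)\le2\pi a_J$.

First let $I_0$ be an arc with $|I_0|\le\delta$, regarded as a real interval. Fix $k$ and put $\ell=2^{-k}|I_0|$. Let $\sigma$ have constant density on each $P\in\mathcal D_k(I_0)$, with
$$\sigma(P)=|P|^2f(P)^r.$$
For an interval $J\subset I_0$, let $J^+$ be the union of those $P$ that meet $J$ in positive length. Then $J\subset J^+$ and $|J^+|\le|J|+2\ell$, and the map $J\mapsto J^+$ preserves inclusion. Define
$$\Gamma(J)=f(J^+)\Big(\frac{|J|^2}{\sigma(J)}\Big)^{1/r},\qquad c=\inf\{\Gamma(J):J\subset I_0,\ |J|\ge\ell\}.$$
Only finitely many intervals $J^+$ occur, so $0<c<\infty$. We bound $c$ from below independently of $k$, $I_0$ and $w$.

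*Long intervals.* Let $I\subset I_0$ with $|I|\ge\ell/\delta$, and let $F$ be the function of Lemma 7 for $\sigma|_I$. Take $z=(x,y)\in I\times(\delta|I|,|I|)$. Every $J$ in the definition of $F(x,y)$ has $|J|>\ell$ and $z\in Q_{J^+}\subset Q_{I^+}$. Hence
$$2\pi M(w\chi_{Q_{I^+}})(z)\ge\sup_Jf(J^+)\ge c\,F(x,y)^{1/r}.$$
We have $|I^+|\le(1+2\delta)|I|$ and $1-y\ge1-\delta$. So $FW$ and Lemma 7 give
$$L(1+2\delta)^2|I|^2f(I^+)\ \ge\ L\,w(Q_{I^+})\ \ge\ (1-\delta)\,c\,\kappa_\delta(r)\,|I|^2\Big(\frac{\sigma(I)}{|I|^2}\Big)^{1/r}.$$
Thus $\Gamma(I)\ge\rho c$. Since $\rho>1$, the infimum $c$ is unchanged if we restrict it to intervals with $\ell\le|J|<\ell/\delta$.

*Short intervals.* For such $J$, the boxes $Q_P$ with $P\subset J^+$ are disjoint subsets of $Q_{J^+}$. Therefore
$$\sigma(J)\le\ell^{2-2r}\sum_{P\subset J^+}w(Q_P)^r\le\ell^{2-2r}w(Q_{J^+})^r\le(2+1/\delta)^{2r}|J|^2f(J^+)^r.$$
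It follows that $c\ge(2+1/\delta)^{-2}$.

Since $I_0^+=I_0$, the inequality $\Gamma(I_0)\ge c$ now gives
$$\sum_{P\in\mathcal D_k(I_0)}|P|^2f(P)^r\le(2+1/\delta)^{2r}\,|I_0|^2f(I_0)^r.$$
This is the required bound for arcs of length at most $\delta$.

For a general arc $I$, fix $n$ with $2^{-n}\le\delta$. If $k\le n$, use $a_J\le4^na_I$. If $k>n$, apply the bound to each $I_0\in\mathcal D_n(I)$ and use $a_{I_0}\le4^na_I$. ∎

**Proof of Theorem 2.** Let $\gamma=(\sqrt5-1)/2$, so that $\gamma+\gamma^2=1$. We have $p'=\int_0^1t^{-1/p}dt$, and $u^{1/p}-v^{1/p}\le u-v$ for $u\ge v\ge1$. Hence
$$p'-\kappa_0(p)\le\int_0^\gamma\frac{dt}{1+t}+\int_\gamma^1\Big(\frac1t-1\Big)dt=2\log\frac1\gamma-(1-\gamma)=0.5804\ldots<\frac35.$$
Also $\min\{1,t+t^2\}\le\min\{1,t/\gamma\}$, which gives
$$\kappa_0(p)\ge1+\gamma(p'-1)>1+\tfrac35(p'-1).$$
So (1) implies $\kappa_0(p)>L$. By continuity, $\kappa_0(r)>L$ for some $r>p$.

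By Proposition 8, $Z_k(r)$ is bounded. By Lemma 4, $Z_k(1)\le4L(1-\frac1{4L})^k$. By (5), $Z_k(p)$ decays geometrically, with constants depending only on $L$ and $p$. Summing over $k$ and applying Lemma 4(ii) proves (2).

Since $a_I\le M_Qw\le M(w\chi_Q)$, we get $\langle(M_Qw)^p\rangle_Q\approx a_I^p$. This proves (a). Under $(Mdw)$ we have $w(E)\le b\,w(Q)+A\int_EM_Qw$. Hölder's inequality and (2) then give (b). ∎

## 5. Proof of Theorem 3

**(a)** The equivalence $FW\iff(R_1)$ is in Lemma 4. If $(T_s)$ and $(R_s)$ hold, summing over tops gives
$$\int_Qw^s\le C\,\Sigma_s(I)\le C'|Q|a_I^s.$$

Conversely, $(H_s)$ implies $(T_s)$ by (3). The boxes $Q_J$, $J\in\mathcal D(I)$, are nested or disjoint. So the dyadic maximal theorem gives $\|M_Qg\|_{L^r(Q)}\le r'\|g\|_{L^r(Q)}$ for $r>1$.

For $s>1$, this and Lemma 4(ii) give $\Sigma_s(I)\le C\int_Qw^s$. For $s<0$, Jensen's inequality gives $a_J^{s/2}\le\langle w^{s/2}\rangle_{Q_J}$, so
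$$\Sigma_s(I)\le4\int_Q\big(M_Q(w^{s/2})\big)^2\le16\int_Qw^s.$$
In both cases $(H_s)$ and Lemma 4(i) give $(R_s)$.

**(b)** Suppose $(R_s)$ holds for some $s\ne0$. Then $Z_k(s)\to0$ and $Z_k(0)\to0$. By (5), $(R_t)$ holds for all $t$ between $0$ and $s$. By (6), it also holds slightly beyond $s$; for $s<0$ this uses the doubling from Lemma 4(i). Now apply (a).

**(c)** By the argument for (b), $(R_p)$ implies $(R_1)$. With (a), this gives necessity. Conversely, $(R_1)$ implies $(R_t)$ for some $t\in(1,p]$. Jensen's inequality gives $(T_p)\Rightarrow(T_t)$. So $w\in RH_t$ by (a).

**(d)** By (8) and Lemma 6, it remains to prove $(T_0)$ when $w$ satisfies $FW$ and is $B_{\log}$ on tops. Choose $N$ with $Z_N(1)<1$. Iterating Lemma 5 gives
$$(1-Z_N(1))\,w(Q)\le w(Q\setminus S_N)=\sum_{k<N}\sum_{J\in\mathcal D_k(I)}w(T_J)\le C|Q|\langle w\rangle_{T_I}.$$
So $a_I\approx\langle w\rangle_{T_I}$, and $(T_0)$ follows.

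**(e)** Let $t=-1/(q-1)$. By Jensen's inequality, $(T_t)$ implies $(T_0)$, and $B_q$ on tops implies $B_{\log}$ on tops. By (d) and Lemma 6, each of the last two conditions in (e) therefore implies $FW$, doubling, and $a_I\approx\langle w\rangle_{T_I}$. Hence those two conditions are equivalent.

They follow from $B_q$ by (a). Conversely, if they hold, then for small $\varepsilon>0$ we have $(R_{-\varepsilon})$ by (6) and $(T_{-\varepsilon})$ by Jensen's inequality. So $(H_{-\varepsilon})$ holds by (a).

**(f)** Let $w\in B_\infty$. Testing with $E=S_N$ for large $N$ gives $(R_1)$. Chebyshev's inequality gives the side condition with $A_k=1/\alpha$ and $b=\beta$.

Conversely, choose $N$ with $Z_N(1)\le(1-b)/3$. For $E\subset Q$,
$$w(E)\le\Big(b+\frac{1-b}3+\frac{|E|}{|Q|}\max_{k<N}A_k\Big)w(Q).$$
This gives $B_\infty$ with a sufficiently small $\alpha$. ∎

## 6. Sharpness

We use radial weights $w(z)=v(t)$, where $t=1-|z|^2$. Put $\tau_I=2|I|-|I|^2$ and $V(\tau)=\int_0^1v(u\tau)\,du$. Then
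$$a_I=V(\tau_I),\qquad\langle w^s\rangle_Q=\int_0^1v(u\tau_I)^s\,du,\qquad M(w\chi_Q)(z)\le\sup_{t\le\tau\le\tau_I}V(\tau)\quad(z\in Q).$$
If $J$ is a half of $I$, then $4/3\le\tau_I/\tau_J\le2$. On any top $T_J$ we have $t\le\tau_J\le2t$.

**Example A (the ranges of exponents).** Let $\Omega=\bigcup_{n\ge1}[2^n,2^n+n]$. For $\nu>-1$ put
$$v(t)=\exp\big(-\nu\,|\Omega\cap(0,\log(1/t))|\big).$$
Since $\Omega$ has density zero, every real power of $w$ is integrable.

For $0<u\le1$, the ratio $v(ut)/v(t)$ lies between $1$ and $u^\nu$. So $V/v$ lies between $1$ and $1/(1+\nu)$, and $w\approx a_J$ on $T_J$. By (4), all the conditions $(M_p)$ and $(m_q)$ hold.

Take $\tau_I=e^{-2^n}$. Then $v(u\tau_I)=u^\nu v(\tau_I)$ for $e^{-n}\le u\le1$. If $\nu s\le-1$, it follows that
$$\langle w^s\rangle_Q\ge n\,v(\tau_I)^s\approx n\,a_I^s.$$
So $(H_s)$ fails whenever $\nu s\le-1$.

- For $\nu=1/L-1$, the functions $v$ and $V$ are nonincreasing, and $M(w\chi_Q)\le V(t)\le Lw$ on $Q$. Thus $[w]_{FW}\le L$, while $RH_p$ fails for $p'\le L$. Since $(M_p)$ holds, (2) fails too. This completes Theorem 2.
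- For $\nu=\log_2D$, we have $D(w)\le2^\nu=D$, while $B_q$ fails for $1<q\le1+\log_2D$. This completes Theorem 1(c).

**Example B (doubling is needed).** Let $t_n=e^{-n^2}$, and let $v=1/n!$ on $(t_{n+1},t_n]$ for $n\ge0$. Both $v$ and $V$ are nondecreasing, so $[w]_{FW}=1$. All negative powers of $w$ are integrable.

At points of $Q$ with $t\le\tau_I/2$, (4) gives $m_Qw\le V(2t)\le v(2t)$. A change of variables yields
$$\int_Qw^{-\varepsilon}\le2\int_Q(m_Qw)^{-\varepsilon}\qquad\text{for every }\varepsilon>0.$$
So $(mL^p)$ holds. However, if $J$ is a half of $I$ and $\tau_J=t_n$ with $n\ge1$, then $a_J\le1/n!$ and $a_I\ge1/(4(n-1)!)$. Hence $w$ is not doubling, and it lies in no $B_q$. This completes Theorem 1(b).

**Example C (doubling is strictly weaker than $B_\infty$).** Let $v(t)=1/(t\log^2(e/t))$. Then $V(\tau)=1/(\tau\log(e/\tau))$ is decreasing, so $D(w)\le1$. For each $N$, we have $w(S_N)/w(Q)\to1$ as $|I|\to0$. So $w$ satisfies neither $FW$ nor $B_\infty$.

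**Remark.** The introduction of [MP] states that $(mL^p)$ implies $(m\log)$, and that bounded hyperbolic oscillation implies all four side conditions. Neither statement is used in the proofs of their four theorems, and both need correction.

Example B satisfies $(mL^p)$ but is not doubling, so it fails $(m\log)$ by (8) and Lemma 6. Example C has bounded hyperbolic oscillation. For that weight $m_Qw\equiv V(\tau_I)$, while $\exp\langle\log w\rangle_Q\le e\,v(\tau_I)$. Since $V(\tau)/v(\tau)=\log(e/\tau)$ is unbounded, $(m\log)$ fails.
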